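\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand\X{\mathcal{X}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\E{\mathcal{E}}
\newcommand\K{\mathcal{K}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}

\begin{document}
\title{Primitive bicirculant association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a primitive association scheme has rank at most three if it admits an automorphism consisting of two cycles of equal length. This was known when the number of points is twice an odd prime power and, through the classification of finite simple groups, for the schemes that come from permutation groups. Our proof does not use that classification. It follows that every primitive distance-regular bicirculant is complete or strongly regular, and that a distance-regular bicirculant of valency at least three has diameter at most ten.
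\end{abstract}

\maketitle

\noindent{\bf Keywords:} bicirculant, association scheme, primitive permutation group, distance-regular graph.

\noindent{\bf Math. Subj. Class.:} 05E30; 05E18; 20B15

\section{Introduction}

A graph or an association scheme on $2n$ points is called \emph{bicirculant} if one of its automorphisms consists of two cycles of length $n$. Devillers, Giudici and Jin \cite{DGJ} showed that every connected arc-transitive bicirculant with more than two vertices has a normal quotient in a short explicit list. The primitive case of their proof rests on a theorem of M\"uller \cite[Theorem 3.3]{Muller}, by which a primitive group containing such a permutation has rank at most three. M\"uller reaches this bound by listing the groups, using the classification of finite simple groups.

For circulants the corresponding fact is purely combinatorial. Schur's method shows that a primitive association scheme with a regular cyclic group of automorphisms of composite order has rank two, see \cite{Schur} and \cite[\S 25]{Wbook}. It is natural to ask whether M\"uller's bound is combinatorial too. Wielandt \cite{W56} proved the bound for groups of degree $2p$, with $p$ prime, long before the classification. Kov\'acs, Maru\v si\v c and Muzychuk \cite{KMM} extended his theorem to all primitive bicirculant schemes on $2p^e$ points, with $p$ an odd prime. For general $n$, results are available under additional symmetry, such as a regular dihedral group \cite{W49}. See \cite{KMMM} for related work on groups with semiregular subgroups.

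Our main theorem answers the question for every $n$. Association schemes are not assumed to be symmetric or commutative, and the definitions are given in Subsection 2.1.

\begin{theo}\label{main}
Every primitive bicirculant association scheme has rank at most three. If the rank is three, then its non-identity relations are a strongly regular graph and its complement, and one of these has parameters
\begin{enumerate}[{\rm (a)}]
\item $(4m^2+4m+2,\ 2m^2+m,\ m^2-1,\ m^2)$ with $m\geqslant 1$; or
\item $(4m^2,\ 2m^2+\varepsilon m,\ m^2+\varepsilon m,\ m^2+\varepsilon m)$ with $m\geqslant 2$ and $\varepsilon=\pm1$.
\end{enumerate}
\end{theo}

The new assertion is the bound on the rank. The parameters in rank three were found by Leung and Ma \cite{LM}, and we do not decide for which $m$ the graphs exist. Theorem \ref{main} does not follow from M\"uller's theorem, since the automorphism group of a primitive scheme need not even be transitive. Indeed, his groups of rank three with two cycles of equal length have degree $10$ or $16$, whereas there are primitive strongly regular bicirculants on $26$, $50$, $82$ and $122$ vertices \cite{RJ,MMS}.

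We give two consequences. Part (1) of the first is contained in M\"uller's theorem, and what is new there is a proof free of the classification of finite simple groups.

\begin{corol}\label{cor-groups}
\begin{enumerate}[{\rm (1)}]
\item A primitive permutation group of degree $2n$ containing an element with two cycles of length $n$ has rank at most three. It is $2$-transitive unless $2n$ or $2n-1$ is a square.
\item Let $G$ be a finite group with a cyclic subgroup of index two. Then every primitive Schur ring over $G$ has rank at most three, and it has rank two unless $|G|$ is a square.
\end{enumerate}
\end{corol}

Miklavi\v c and Poto\v cnik studied the distance-regular Cayley graphs of cyclic and dihedral groups in \cite{MP03,MP07}. The second consequence applies to all bicirculants. It is an analogue of the reduction in \cite{DGJ}, with distance-regularity in place of arc-transitivity.

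\begin{corol}\label{cor-drg}
Let $\Gamma$ be a distance-regular bicirculant.
\begin{enumerate}[{\rm (1)}]
\item If $\Gamma$ is primitive, then it is complete or is a strongly regular graph as in Theorem \ref{main}.
\item Suppose that $\Gamma$ has valency at least three. Then, by halving at most once and folding at most once, one obtains a complete graph, a Paley graph of prime order, or a strongly regular graph as in Theorem \ref{main}. Moreover, $\Gamma$ has diameter at most $10$.
\end{enumerate}
\end{corol}

Here is the plan of the proof of Theorem \ref{main}. Let $C$ be the cyclic group generated by the given automorphism. The matrices of the scheme are $2\times2$ matrices over the group algebra of $C$, and we study their traces. In Section 2 the trace map is described by two connected graphs, one on the relations and one on the characters of the scheme. Section 3 proves a multiplier theorem and reduces the problem to schemes with integer eigenvalues. In Section 4 we show that the matrices whose trace is supported on a given Hall subgroup of $C$ form a subalgebra. The smallest non-trivial subalgebras of this kind are compared in Section 5, where two different primes are played against each other to finish the proof. The corollaries are proved in Section 6.

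The description of bicirculants by $2\times 2$ matrices is standard, see \cite{RJ,KMM,LM}. Lemmas \ref{mult} and \ref{local} are modelled on Schur's two theorems on multipliers \cite[Theorem 23.9]{Wbook}.

\section{Preliminaries}

This section fixes the notation, quotes two known theorems and introduces the two graphs used throughout the proof.

\subsection{Association schemes}

An \emph{association scheme} on a finite set $\Omega$ is a set $\X$ of non-zero $(0,1)$-matrices indexed by $\Omega$, called \emph{relations}, with the following properties: $I\in\X$, the relations sum to the all-one matrix $J$, the set $\X$ is closed under transposition, and its complex span $\A$ is closed under multiplication. The \emph{rank} is $|\X|$, and an \emph{automorphism} is a permutation of $\Omega$ preserving every relation. Each relation $R$ is a digraph with constant in- and out-valency $k_R$. The scheme is \emph{primitive} if every relation $R\neq I$ is connected, and hence strongly connected.

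We write $M\in\A$ as $M=\sum_R M_RR$. A subalgebra of $\A$ that contains $I$ and $J$ and is closed under transposition and entrywise multiplication is the span of a scheme, called a \emph{fusion} of $\X$. A fusion of a primitive bicirculant scheme is primitive and bicirculant.

Suppose that $\A$ is commutative. Its \emph{characters} are the $|\X|$ algebra homomorphisms $\lambda:\A\to\CC$, and they give the eigenvalues of the matrices in $\A$. Let $m_\lambda$ be the dimension of the eigenspace of $\lambda$, and let $E_\lambda\in\A$ be the orthogonal projection onto it. The \emph{trivial} character $\lambda_0$ is the row sum, and $m_{\lambda_0}=1$. We use the inner product
\begin{equation}\label{inner}
\langle M,N\rangle=\sum_R k_RM_R\overline{N_R}=\frac1{|\Omega|}\sum_\lambda m_\lambda\,\lambda(M)\overline{\lambda(N)}.
\end{equation}
The scheme is \emph{integral} if all the numbers $\lambda(R)$ are integers. In that case every relation is symmetric, being a real normal matrix with real eigenvalues.

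\begin{lemma}\label{prim}
Let $\X$ be a primitive commutative scheme.
\begin{enumerate}[{\rm (1)}]
\item If $M\in\A$ has non-negative entries and is not a multiple of $I$, then $\lambda_0(M)$ is a simple eigenvalue of $M$.
\item If $\lambda\neq\lambda_0$, then the rows of $E_\lambda$ are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the Perron--Frobenius theorem. Rows $x$ and $y$ of $E_\lambda$ are equal exactly when the $(x,y)$-entry equals the common diagonal entry. So equality of rows is an equivalence relation which is a union of relations of $\X$. If two rows were equal then all would be, and $E_\lambda$ would be a multiple of $J$.
\end{proof}

\subsection{The group algebra of a cyclic group}

Let $C$ be a cyclic group of order $n$. For $\xi=\sum_g\xi(g)g\in\CC C$ and an integer $u$, put $\xi^{(u)}=\sum_g\xi(g)g^u$. Characters of $C$ are extended linearly to $\CC C$. For a prime $p$, we write $n_p$ for the $p$-part of $n$, $H_{p'}$ for the Hall $p'$-subgroup of $H\leqslant C$, and $\Z_{(p)}$ for the ring of $p$-integral rationals. Fourier inversion shows the following.
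\begin{equation}\label{fourier}
\text{If $\xi\in\Q H$ has all character values in $\Z$ (in $\Z_{(p)}$), then $|H|\xi\in\Z H$ (is in $\Z_{(p)}H$).}
\end{equation}

For each prime $p$ dividing $n$, fix $z_p\in C$ of order $p$. A character $\chi$ of $C$ is \emph{$p$-faithful} if $\chi(z_p)\neq1$. An element $\xi$ is \emph{$p$-periodic} if $z_p\xi=\xi$, that is, if every $p$-faithful character vanishes on $\xi$. The product of two $p$-periodic elements of $\Z C$ is divisible by $p$. Define
\[
\Psi_p\xi=\sum_{g\in C_{p'}}\bigl(\xi(g)-\xi(gz_p)\bigr)g .
\]
We call $\xi\in\Q C$ \emph{rational} if $\xi(g)$ depends only on the order of $g$, or equivalently if all character values of $\xi$ lie in $\Q$.

\begin{lemma}\label{psi}
Let $\xi\in\Q C$ be rational and let $p$ be a prime dividing $n$.
\begin{enumerate}[{\rm (1)}]
\item $\xi-\Psi_p\xi$ is $p$-periodic, so $\chi(\xi)=\chi(\Psi_p\xi)$ for all $p$-faithful $\chi$.
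\item If $\chi(\xi)\in p^j\Z_{(p)}$ for all $p$-faithful $\chi$, then $\Psi_p\xi$ has coefficients in $p^j\Z_{(p)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any coset of $\langle z_p\rangle$, the elements outside $C_{p'}$ all have the same order. This gives (1). Every character of $C_{p'}$ extends to a $p$-faithful character of $C$, so (2) follows from (1) and \eqref{fourier}.
\end{proof}

\subsection{Two known theorems}

Neither of the following results depends on the classification of finite simple groups. A Schur ring over a group $G$ is the same thing as a scheme admitting $G$ as a regular group of automorphisms.

\begin{theo}[Wielandt \cite{W49}]\label{dihedral}
A primitive association scheme admitting a regular dihedral group of automorphisms has rank two.
\end{theo}

This includes the dihedral group of order four, for which it is trivial.

\begin{theo}[Leung and Ma {\cite[Theorem 3.1]{LM}}]\label{LM}
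If a strongly regular bicirculant and its complement are both connected, then one of them has parameters as in Theorem \ref{main}{\rm (a)} or {\rm (b)}.
\end{theo}

\subsection{Basic lemmas}

From here to the end of Section 5, $\X$ is a primitive scheme of rank at least three on $2n$ points, and $C$ is a cyclic group of automorphisms with two regular orbits. Identify each orbit with $C$, and identify $\xi\in\CC C$ with the matrix whose $(g,h)$-entry is $\xi(g^{-1}h)$. Then each $M\in\A$ is a $2\times2$ matrix over $\CC C$. We write
\[
M=\begin{pmatrix}a(M)&b(M)\\ c(M)&d(M)\end{pmatrix},\qquad \tau(M)=a(M)+d(M).
\]
Elements of $\CC C$ act on such matrices as scalars, and a character $\chi$ of $C$ gives a two-dimensional representation $M\mapsto\chi(M)$ of $\A$. The sum of these $n$ representations is the action of $\A$ on $\CC^\Omega$. Since every relation $R\ne I$ is strongly connected,
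\begin{equation}\label{bzero}
\text{if $M\in\A$ and $b(M)=0$, then $M\in\CC I$.}
\end{equation}

\begin{lemma}\label{comm}
The algebra $\A$ is commutative.
\end{lemma}
\begin{proof}
Let $M,N\in\A$ be Hermitian and put $X=MN-NM$. Then $\tau(X)=0$, so $b(X^2)=0$ by the Cayley--Hamilton theorem over $\CC C$. Hence $X^2\in\CC I$. As $XJ=0$, we get $X^2=0$, and as $X$ is skew-Hermitian, $X=0$. The Hermitian matrices span $\A$.
\end{proof}

Thus each representation $M\mapsto\chi(M)$ is a sum of two characters $\lambda,\lambda'$ of $\A$. The \emph{character graph} $\Lambda$ has the characters of $\A$ as vertices, and has one edge $\ell(\chi)=\{\lambda,\lambda'\}$ for each $\chi$. The \emph{relation graph} $\Delta$ has vertex set $\X\setminus\{I\}$, and has one edge $e(g)=\{R,S\}$ for each $g\in C\setminus\{1\}$, where $g$ occurs in $a(R)$ and in $d(S)$. Both graphs may have loops and multiple edges. With this notation,
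\begin{equation}\label{edges}
\chi(\tau(M))=\lambda(M)+\lambda'(M),\qquad \tau(M)(g)=M_R+M_S,\qquad \tau(M)(1)=2M_I.
\end{equation}
The valency of $\lambda$ in $\Lambda$ is $m_\lambda$. So $\lambda_0$ lies on just one edge, namely $\ell(1)$, and we write $\ell(1)=\{\lambda_0,\lambda_1\}$.

\begin{lemma}\label{Lambda}
The graph $\Lambda$ is connected. For each prime $p$ dividing $n$, every $\lambda\neq\lambda_0$ lies on an edge $\ell(\chi)$ with $\chi$ $p$-faithful.
\end{lemma}
\begin{proof}
Let $E$ be the sum of the $E_\lambda$ over a component of $\Lambda$. Each $\chi(E)$ is the zero or the identity matrix, so $b(E)=0$ and $E=I$ by \eqref{bzero}. If $\lambda$ lies on no edge $\ell(\chi)$ with $\chi$ $p$-faithful, then $z_pE_\lambda=E_\lambda$, and so $\lambda=\lambda_0$ by Lemma \ref{prim}(2).
\end{proof}

\begin{lemma}\label{Delta}
The graph $\Delta$ is connected.
\end{lemma}
\begin{proof}
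The space $\B=\{M\in\A: a(M)=d(M)\}$ is spanned by $I$ and the sums $T$ of the relations in the components of $\Delta$. From $MN=NM$ we get $b(M)c(N)=b(N)c(M)$, and it follows that $\B$ is closed under multiplication. So $\B$ is the span of a fusion, and so is the set of symmetric matrices in $\B$.

A symmetric matrix in $\B$ is preserved by the involution that maps the point $g$ of either orbit to the point $g^{-1}$ of the other. Together with $C$, this involution generates a regular dihedral group. By Theorem \ref{dihedral}, each $T$ satisfies $T=J-I$ or $T+T^\top=J-I$. The second is impossible because $2n-1$ is odd.
\end{proof}

\begin{lemma}\label{bip}
Suppose that $\Delta$ is bipartite. Let $B^+$ and $B^-$ be the sums of the relations in its two parts, and put $B=B^+-B^-$ and $\mu=\lambda_0(B)$. Then $\tau(B)=0$, all eigenvalues of $B$ are $\pm\mu$, and $\mu^2=2n-1$. In particular, $n$ is coprime to $6\mu$.
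\end{lemma}
\begin{proof}
By \eqref{edges} we have $\tau(B)=0$, so the eigenvalues of $B$ alternate in sign along the edges of the connected graph $\Lambda$. Now \eqref{inner} gives $\mu^2=\langle B,B\rangle=2n-1$. Finally, $\mu$ is an integer, so $\mu^2+1$ is divisible by neither $3$ nor $4$.
\end{proof}

The next lemma shows that the trace detects denominators.

\begin{lemma}\label{denom}
Let $\mathcal O$ be $\Z$ or $\Z_{(p)}$ for a prime $p$ dividing $n$, and assume the latter if $\Delta$ is bipartite. Let $M\in\A$ satisfy $\tau(M)\in\mathcal OC$ and $\lambda_0(M)\in\mathcal O$. Then $M$ or $M-\frac12J$ has all its entries in $\mathcal O$.
\end{lemma}
\begin{proof}
We have $2M_I\in\mathcal O$, and $M_R\equiv -M_S \pmod{\mathcal O}$ for each edge $\{R,S\}$ of $\Delta$. If $\Delta$ is not bipartite, then there is $x\in\{0,\frac12\}$ with $M_R\equiv x$ for all $R\neq I$. Then $0\equiv\lambda_0(M)\equiv M_I+(2n-1)x$, so $M_I\equiv x$ also.

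If $\Delta$ is bipartite, then $2$ and $\mu$ are units of $\mathcal O$ by Lemma \ref{bip}. Hence $M-xB$ has entries in $\mathcal O$ for some $x\in\CC$. Applying $\lambda_0$ gives $x\mu\in\mathcal O$, so $x\in\mathcal O$.
\end{proof}

\section{Reduction to integral schemes}

In this section we construct an integral fusion of $\X$, and show that it is enough to bound the rank of that fusion.

The absolute Galois group of $\Q$ acts on the characters of $\A$ through their values on the relations. This action maps the edges of $\Lambda$ as it maps the characters of $C$. An automorphism fixing the $n$th roots of unity fixes $\lambda_0$ and every edge of $\Lambda$, so it fixes every vertex by Lemma \ref{Lambda}. Therefore the group $U$ of units modulo $n$ acts on $\Lambda$, with $\ell(\chi)^u=\ell(\chi^u)$. It preserves the numbers $m_\lambda$ and fixes $\lambda_0$ and $\lambda_1$.

For $u\in U$, define an automorphism $\pi_u$ of the algebra $\A$ by $\lambda(\pi_uM)=\lambda^u(M)$. It preserves $\lambda_0$ and the inner product, and it fixes every integer matrix with integer eigenvalues. By \eqref{edges},
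\begin{equation}\label{taupi}
\tau(\pi_uM)=\tau(M)^{(u)}.
\end{equation}

\begin{lemma}\label{mult}
Each $\pi_u$ permutes the relations of $\X$.
\end{lemma}
\begin{proof}
Let $R\neq I$ be a relation of valency $k$ and put $X=\pi_uR$. Then $X_I=0$, $\tau(X)\in\Z C$ and $\lambda_0(X)=\langle X,X\rangle=k$. If $X$ has integer entries, then $\sum_Sk_S(X_S^2-X_S)=0$ shows that $X$ is a $(0,1)$-matrix. If this holds for every $R$, the lemma follows, because the images of the relations are non-zero and sum to $J$. When $\Delta$ is not bipartite, $X$ has integer entries by Lemma \ref{denom}.

Suppose that $\Delta$ is bipartite, with parts $V^+$ and $V^-$. By Lemma \ref{bip}, $\pi_u$ fixes $B^+$ and $B^-$. Their valencies $k^+$ and $k^-$ have odd sum $K=2n-1$, so we may assume that $k^+<k^-$. Put $y_S=\pm X_S$ for $S\in V^\pm$. As $\Delta$ is connected, the $y_S$ are all congruent modulo $\Z$.

First let $R\in V^+$. Taking inner products with $B^+$ and $B^-$ gives
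\[
\sum_{V^+}k_Sy_S=k,\qquad \sum_{V^-}k_Sy_S=0.
\]
In particular the $y_S$ are real, so $\sum k_Sy_S^2=k$, and $y_S\in s+\Z$ for some $s$ with $0\leqslant s<1$. A product of two consecutive integers is non-negative, so
\begin{align*}
0&\leqslant\sum_{V^+\cup V^-}k_S(y_S-s)(y_S-s+1)=(1-s)(2k-sK),\\
0&\leqslant\sum_{V^+}k_S(y_S-s)(y_S-s-1)+\sum_{V^-}k_S(y_S-s)(y_S-s+1)=s(sK-2k+k^+-k^-).
\end{align*}
The first line gives $sK\leqslant 2k$, and then the second gives $s=0$. Hence $\pi_u$ permutes $V^+$. If now $R\in V^-$, then $X$ is orthogonal to every member of $V^+$. So $y_S=0$ for $S\in V^+$, and again $X$ has integer entries.
\end{proof}

The sums over the $U$-orbits on $\X$ span the fixed subalgebra of $U$. They form an integral fusion $\X^\circ$ of $\X$, whose rank is the number of $U$-orbits on the characters of $\A$.

To compare $\X$ with $\X^\circ$ we need some facts about the graphs in Theorem \ref{LM}. Let $R_*$ be such a graph, with the parameters displayed in Theorem \ref{main}. In case (a), its non-trivial eigenvalues are $m$ and $-m-1$, and all eigenvalues of $Y=J-I-2R_*$ are $\pm(2m+1)$. In case (b), its non-trivial eigenvalues are $\pm m$, and all eigenvalues of $Y=J-2R_*$ are $\pm2m$. Moreover, in case (b) the two numbers
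\begin{equation}\label{numbers}
m(2m+\varepsilon)\quad\text{and}\quad(m-\varepsilon)(2m+\varepsilon)
\end{equation}
are the valencies of $R_*$ and its complement, and are also the multiplicities of the non-trivial eigenvalues.

\begin{lemma}\label{rank3}
Let $R_*$ be as above and invariant under $C$, and put $\xi=\frac12\tau(Y)$. In case {\rm (a)}, $\xi=0$. In case {\rm (b)}, $\xi$ is $p$-periodic for every prime $p$ dividing $m$.
\end{lemma}
\begin{proof}
The element $\xi$ is rational and has coefficients in $\{0,\pm1\}$. In case (a), its character values are divisible by $2m+1$, which is coprime to $n$. So $\xi=0$ by \eqref{fourier}. In case (b), Lemma \ref{psi} shows that the coefficients of $\Psi_p\xi$ are divisible by $(2m)_p\geqslant3$. They lie in $[-2,2]$, so $\Psi_p\xi=0$.
\end{proof}

\begin{theo}\label{reduction}
If $\X^\circ$ has rank at most three, then $\X=\X^\circ$.
\end{theo}
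\begin{proof}
Suppose that $U$ moves a relation $S$. Let $R\in\X^\circ$ be the sum of its orbit, and let $k$ be the valency of $R$. Choose a character $\omega$ of $U$ of prime order $t$ which is trivial on the stabiliser $U_S$, and let $f>1$ be the conductor of $\omega$. Put
\[
N=\sum_{u\in U/U_S}\overline{\omega(u)}\,\pi_uS,\qquad \eta=\tau(N).
\]
The entries of $N$ are $t$th roots of unity on $R$ and are zero elsewhere. Since $\pi_uN=\omega(u)N$, we have $\lambda^u(N)=\omega(u)\lambda(N)$ and $\eta^{(u)}=\omega(u)\eta$.

In particular $\lambda_0(N)=\lambda_1(N)=0$. So $\X^\circ$ has rank exactly three, the remaining characters form a single $U$-orbit $\Theta$, and $|\lambda(N)|$ has a constant value $\gamma>0$ on $\Theta$. Put $w=\sum_{\lambda\in\Theta}m_\lambda$. Then $t$ divides the lengths of both orbits, and \eqref{inner} gives the value of $\gamma$:
\[
t\mid k,\qquad t\mid w,\qquad w\gamma^2=2nk.
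\]
Call $\chi$ \emph{mixed} if $\ell(\chi)$ joins $\lambda_1$ to a member of $\Theta$. For such a character $|\chi(\eta)|=\gamma$. As $\chi^u(\eta)=\omega(u)\chi(\eta)$, it follows that
\begin{equation}\label{cond}
\text{$f$ divides the order of every mixed character.}
\end{equation}
Apply Theorem \ref{LM} and Lemma \ref{rank3} to $\X^\circ$. A character $\chi\neq1$ is mixed exactly when $\chi(\xi)=0$. For $g\neq1$, we have $\xi(g)=0$ exactly when one end of $e(g)$ lies in the orbit of $S$ and the other does not, and in that case $|\eta(g)|=1$. In all cases $|\eta(g)|\leqslant2$.

In case (a) we have $\xi=0$, so every $\chi\neq1$ is mixed and $w=n-1$. Parseval's identity gives $n-1=w\gamma^2/n=2k$. Thus $k=m^2+m$, whereas $k\geqslant 2m^2+m$.

So case (b) holds, and $n=2m^2$. Let $p$ be a prime dividing $m$. By Lemma \ref{rank3} every $p$-faithful character is mixed, so $f$ divides $n_p$ by \eqref{cond}. Hence $m$ is a power of $p$. As $\omega$ has prime order, $f\in\{p,p^2\}$ if $p$ is odd, while $t=2$ and $f\in\{4,8\}$ if $p=2$.

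Let $\chi$ be $p$-faithful, let $g\in C_{p'}$ and let $h$ have order $p^j$. If $p^j<f$ then $\eta(gh)=0$. Otherwise the elements $gh^u$, with $u$ a unit modulo $p^j$, contribute
\[
\eta(gh)\chi(g)\sum_u\overline{\omega(u)}\chi(h)^u
\]
to $\chi(\eta)$. The Gauss sum here vanishes if $p^j>f$, and has absolute value $\sqrt f$ if $p^j=f$. Fix $h$ of order $f$. Since $|\chi(\eta)|=\gamma$ for all $p$-faithful $\chi$, Parseval's identity on $C_{p'}$ gives
\begin{equation}\label{gauss}
\sum_{g\in C_{p'}}|\eta(gh)|^2=\frac{\gamma^2}f=\frac{4m^2k}{fw}\geqslant\frac{4m(m-1)}f,
\end{equation}
where the inequality holds because $k$ and $w$ are among the numbers \eqref{numbers}.

Suppose that $p$ is odd. Then $C_{p'}=\{1,z_2\}$, so the left side of \eqref{gauss} is at most $8$, and hence $m=p$. If $f=p$, then $p=3$ and equality holds in \eqref{gauss}. This gives $w=21$ and $t=2$, contradicting $t\mid w$. So $f=p^2$. For characters $\psi,\chi$ of $C$ with $\psi^2=1$ and $\chi$ of order $p$, we have
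\[
\psi(\xi)-(\psi\chi)(\xi)=p^2\bigl(\xi(h)+\psi(z_2)\xi(z_2h)\bigr).
\]
The left side lies in $\{0,\pm2p,\pm4p\}$, so it is zero. Thus $\xi(h)=\xi(z_2h)=0$, and \eqref{gauss} reads $2\geqslant4(p-1)/p$, which is false.

Finally let $p=2$. Then $k$ and $w$ are even, so $k=w$ and $R=R_*$ by \eqref{numbers}. As $\eta(h)$ is an integer, \eqref{gauss} forces $m=2$, $f=4$ and $|\eta(h)|=2$. So $n=8$ and $\xi(h)=\xi(h^{-1})=-1$, while $\xi(z_2)=\xi(1)=1$. The character of order two is not mixed, by \eqref{cond}, so $\xi$ is non-zero on the generators of $C$. Thus $\xi$ has no zero coefficient, and no edge of $\Delta$ leaves the orbit of $S$. This contradicts Lemma \ref{Delta}.
\end{proof}

\section{Integral schemes and Hall subgroups}

In this section and the next, $\X$ is integral and $\A$ denotes its span over $\Q$. Thus $\A\cong\Q^{|\X|}$, every $M\in\A$ is symmetric, and $\tau(M)$ is rational.

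Let $p$ be a prime dividing $n$. Two characters of $\A$ lie in the same \emph{$p$-block} if their values on every relation are congruent modulo $p$. The sum of the $E_\lambda$ over a $p$-block has entries in $\Z_{(p)}$, by the lifting of idempotents modulo $p$. Let $\E_p$ be the subalgebra spanned by these block idempotents. It consists of the $M\in\A$ for which $\lambda(M)$ is constant on each $p$-block.

\begin{lemma}\label{blocks}
We have $\E_p=\{M\in\A:\tau(M)\in\Q C_{p'}\}$. Moreover, the $p$-block of $\lambda_0$ contains a non-trivial character.
\end{lemma}
\begin{proof}
Let $E$ be a block idempotent, and let $\chi,\chi'$ agree on $C_{p'}$. The idempotent matrices $\chi(E)$ and $\chi'(E)$ are congruent modulo a prime ideal above $p$, so they have the same rank and hence the same trace. Thus $\tau(E)\in\Q C_{p'}$. Taking $\chi=1$ and $\chi'$ of order $p$ gives the last assertion.

Conversely, suppose that $\tau(M)\in\Q C_{p'}$ but $M\notin\E_p$. Subtracting an element of $\E_p$ and rescaling, we may assume that $M$ has a zero eigenvalue in each $p$-block, and that its eigenvalues are integers not all divisible by $p$. By \eqref{fourier} and Lemma \ref{denom}, $M$ or $M-\frac12J$ has entries in $\Z_{(p)}$. The eigenvalues $n$ and $0$ of $\frac12J$ are divisible by $p$. Hence the eigenvalues of $M$ within a $p$-block are congruent modulo $p$, and so all are divisible by $p$, a contradiction.
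\end{proof}

For an integer matrix $M\in\A$, define $M^{[p]}\in\A$ by letting $\lambda(M^{[p]})$ be the least non-negative residue of $\lambda(M)$ modulo $p$. Then $M^{[p]}$ is a polynomial in $M$. It is also an integer combination of block idempotents, so it lies in $\E_p$ and has entries in $\Z_{(p)}$. Applying Lemma \ref{psi}(2) to $\tau(M-M^{[p]})$, we obtain
\begin{equation}\label{frob}
\Psi_p\tau(M)\equiv\tau(M^{[p]})\pmod p .
\end{equation}

For a Hall subgroup $H$ of $C$, put
\[
\E(H)=\{M\in\A:\tau(M)\in\Q H\}.
\]
By Lemma \ref{blocks}, $\E(H)$ is the intersection of the $\E_p$ with $p$ dividing $|C:H|$. It is therefore a subalgebra, and $\E(C)=\A$.

\begin{lemma}\label{signed}
Let $H$ be a proper Hall subgroup of $C$.
\begin{enumerate}[{\rm (1)}]
\item Every character of $\E(H)$ is the restriction of a non-trivial character of $\A$.
\item The only matrices in $\E(H)$ with non-negative entries are multiples of $I$.
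\item $\E(H)$ has a basis consisting of $I$ and some $(0,\pm1)$-matrices, all with disjoint supports. Each basis element other than $I$ has entries of both signs.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{blocks}, $\lambda_0$ agrees on $\E(H)$ with a non-trivial character. This gives (1), and with Lemma \ref{prim}(1) it gives (2). The space $\E(H)$ is defined by the equations $M_R+M_S=0$ for the edges $e(g)=\{R,S\}$ with $g\notin H$. These edges form a spanning subgraph of $\Delta$, and each bipartite component of it gives one basis element. Both signs occur by (2).
\end{proof}

We call the basis elements other than $I$ in Lemma \ref{signed}(3) the \emph{signed elements} of $\E(H)$. For a prime $q$ dividing $n$, put
\[
\K_q=\{M\in\A:\Psi_q\tau(M)\in\Q\cdot1\}.
\]
By Lemma \ref{psi}, if $M\in\K_q$ then $\lambda(M)+\lambda'(M)$ has the same value on all edges $\ell(\chi)=\{\lambda,\lambda'\}$ with $\chi$ $q$-faithful.

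\begin{lemma}\label{local}
Let $H$ be a Hall subgroup of $C$ and let $q$ be a prime dividing $|H|$.
\begin{enumerate}[{\rm (1)}]
\item Suppose that $\E(H_{q'})=\E(1)$. If $M\in\E(H)$ is an integer matrix, then $q$ divides the coefficient of every $g\neq1$ in $\Psi_q\tau(M)$. Moreover, $\E(H)\subseteq\K_q$ if $q\geqslant5$, or if $H$ is a $q$-group, or if $q=3$ and $H=C$.
\item Suppose that $\E(H)\subseteq\K_q$. Then the representations $M\mapsto\chi(M)$ of $\E(H)$ with $\chi$ $q$-faithful are all equivalent. Moreover, $\dim\E(H)\leqslant3$, and $\dim\E(H)\leqslant2$ if $H\neq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $M^{[q]}\in\E(H)\cap\E_q=\E(1)$, so the first assertion follows from \eqref{frob}. The coefficients in question lie in $[-4,4]$ when $M$ is a signed element, and in $[-2,2]$ when $M$ is a relation. They are zero when $H$ is a $q$-group.

(2) These representations have the same trace, so they consist of the same pair of characters of $\E(H)$. By Lemma \ref{Lambda}, every non-trivial character of $\A$ restricts to a member of this pair. The bounds follow, using Lemma \ref{signed}(1) when $H\neq C$.
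\end{proof}

\begin{prop}\label{bipcase}
If $\Delta$ is bipartite, then $\X$ has rank three.
\end{prop}
\begin{proof}
By Lemma \ref{bip}, $\dim\E(1)\geqslant2$ and all primes dividing $n$ are at least $5$. By Lemma \ref{local} and induction on $|H|$, we have $\E(H)=\E(1)$ for every proper Hall subgroup $H$. One more application, with $H=C$, gives $\dim\A\leqslant3$.
\end{proof}

We shall also need a stronger form of Lemma \ref{Lambda}.

\begin{lemma}\label{top}
Let $p$ be a prime dividing $n$. The edges $\ell(\chi)$ with $\chi$ $p$-faithful form a connected graph on the non-trivial characters of $\A$. Consequently $\dim\K_p\leqslant3$, and the non-trivial characters take at most two values on each member of $\K_p$.
\end{lemma}
\begin{proof}
The matrices $M\in\A$ with $b(M)$ $p$-periodic span a fusion of $\X$. For these matrices $c(M)$ is $p$-periodic too, as $M$ is symmetric. We claim that this fusion has rank two.

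Let $R\neq I$ be one of its relations, and let $\alpha$ be $a(R)$ or $d(R)$. For $p$-faithful $\chi$ the matrix $\chi(R)$ is diagonal, so $\chi(\alpha)$ is an integer. Hence $\alpha$ is the sum of a rational element and a $p$-periodic element. By Lemma \ref{psi}, $\Psi_p\alpha$ is rational and $\alpha-\Psi_p\alpha$ is $p$-periodic. Since products of $p$-periodic elements vanish modulo $p$,
\[
a(R^p)\equiv a(R)^p\equiv(\Psi_pa(R))^{(p)}=\Psi_pa(R)\pmod p,
\]
and similarly for $d$. If a relation $S\neq I$ of $\X$ occurred in $R^p$ with coefficient prime to $p$, then $a(S)$ and $d(S)$ would be supported on $C_{p'}$, contrary to Lemma \ref{signed}(2). So the coefficients of $\Psi_p\alpha$ at elements $g\neq1$ are divisible by $p$. They lie in $\{0,\pm1\}$, so they vanish.

Therefore $\chi(\alpha)=-\alpha(z_p)\in\{0,-1\}$ for every $p$-faithful $\chi$. By Lemma \ref{Lambda}, all eigenvalues of $R$ are at least $-1$. A connected graph with this property is complete, which proves the claim.

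Now let $E$ be the sum of the $E_\lambda$ over a component of the graph in the statement. Then $\chi(E)$ is scalar for all $p$-faithful $\chi$, so $b(E)$ is $p$-periodic. Thus $E\in\Q I+\Q J$, and there is only one component. It follows that $M\in\K_p$ is determined by $\lambda_0(M)$ and its eigenvalues at the ends of one edge, and that it has no other non-trivial eigenvalues.
\end{proof}

\section{Integral primitive bicirculant schemes}

In this section we complete the proof of Theorem \ref{main}. Suppose, for a contradiction, that $\X$ is integral of rank at least four.

By Proposition \ref{bipcase}, the connected graph $\Delta$ is not bipartite, so $\E(1)=\Q I$. By Lemma \ref{local} with $H=C$, the integer $n$ is not a prime power, and $\E(C_{p'})\neq\Q I$ for each odd prime $p$ dividing $n$. Call a proper Hall subgroup $H$ \emph{critical} if it is minimal subject to $\E(H)\neq\Q I$. Then
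\begin{equation}\label{exists}
\text{$C_{p'}$ contains a critical subgroup, for each odd prime $p$ dividing $n$.}
\end{equation}
Call a critical subgroup \emph{tame} if the set of primes dividing its order is not $\{2,3\}$. Taking $p$ as small as possible in \eqref{exists} shows that tame subgroups exist. If $H$ is tame and $q$ is the largest prime dividing $|H|$, then $\E(H)\subseteq\K_q$ by Lemma \ref{local}(1). So the next two lemmas apply to this pair.

\begin{lemma}\label{crit}
Let $H$ be critical, let $q$ be a prime dividing $|H|$, and suppose that $\E(H)\subseteq\K_q$. Then $\E(H)=\Q I+\Q B$ for a signed element $B$ with two integer eigenvalues $\rho>\sigma$. With $D=\rho-\sigma$ and $\beta=-(\rho+\sigma)$, the following hold.
\begin{enumerate}[{\rm (1)}]
\item For $q$-faithful $\chi$, the eigenvalues of $\chi(B)$ are $\rho$ and $\sigma$. Also $\beta=\tau(B)(z_q)\in[-2,2]$.
\item The prime $q$ divides $D$. The idempotent $E=(B-\sigma I)/D$ has entries in $\Z_{(p)}$ for every prime $p$ dividing $|C:H|$.
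\item Each of $1$, $0$ and $-1$ occurs as an off-diagonal entry of $B$.
\item The integer $D$ divides $|H|$, and $D\notin\{3,5\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{local}(2), $\dim\E(H)=2$. By the same lemma and Lemmas \ref{Lambda} and \ref{signed}(1), both characters of $\E(H)$ occur in $M\mapsto\chi(M)$ for each $q$-faithful $\chi$. Hence $\rho+\sigma=\chi(\Psi_q\tau(B))=-\tau(B)(z_q)$, which proves (1). The minimality of $H$ gives $B\notin\E_q$, so $\rho\equiv\sigma\pmod q$. If $p$ divides $|C:H|$, then $E\in\E_p$ is a sum of block idempotents. This proves (2).

Comparing diagonal entries in $(2B+\beta I)^2=D^2I$ gives
\[
D^2=\beta^2+4\langle B,B\rangle.
\]
Suppose that $B$ has no zero off the diagonal. Then $\beta$ is even and $\langle B,B\rangle=2n-1$, so $D^2$ is $8n$ or $4(2n-1)$. In the first case every prime dividing $n$ divides $D$. This contradicts (2), since $E$ has an entry $1/D$. In the second case $q=2$, because $q$ divides both $D$ and $n$. But then $2n-1\equiv3\pmod4$ is not a square. This proves (3).

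By (3) and Lemma \ref{Delta}, some edge of $\Delta$ has exactly one end in the support of $B$. So $\tau(E)$ has a coefficient $\pm1/D$, and $D$ divides $|H|$ by \eqref{fourier}.

Finally, suppose that $D\in\{3,5\}$. Then $\beta=\pm1$, and $\langle B,B\rangle$ is $2$ or $6$. The row sum of $B$ is then an even eigenvalue, so it is $\pm2$. As both signs occur, $D=5$ and the positive or the negative part of $B$ is a graph $T\in\A$ of valency two. By primitivity $T$ is a cycle of length $2n$. Then $4$ is a repeated eigenvalue of $T^2$, contrary to Lemma \ref{prim}(1).
\end{proof}

The following lemma is the point at which two primes interact.

\begin{lemma}\label{two}
Let $H$ and $q$ be as in Lemma \ref{crit}, let $p$ be a prime dividing $|C:H|$, and put $\partial=(1-z_p)(1-z_q)$. If $N\in\A$ has all its eigenvalues in $\Z_{(p)}$, then $\partial N$ has all its entries in $\Z_{(p)}$.
\end{lemma}
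\begin{proof}
Let $E$ be as in Lemma \ref{crit}, and put $\xi_1=\Psi_p\tau(NE)$ and $\xi_2=\Psi_p\tau(N(I-E))$. These have coefficients in $\Z_{(p)}$ by Lemma \ref{psi}(2). We claim that
\[
\partial N=\partial\bigl(\xi_1E+\xi_2(I-E)\bigr).
\]
It suffices to check this under each $\chi$ with $\chi(\partial)\neq0$. Such a $\chi$ is $q$-faithful, so $\chi(E)$ has rank one. Hence $\chi(N)$ acts on the images of $\chi(E)$ and $\chi(I-E)$ as the scalars $\chi(\tau(NE))$ and $\chi(\tau(N(I-E)))$. As $\chi$ is also $p$-faithful, these scalars are $\chi(\xi_1)$ and $\chi(\xi_2)$. This proves the claim, and the lemma follows from Lemma \ref{crit}(2).
\end{proof}

\begin{lemma}\label{same}
The orders of all tame subgroups have the same largest prime divisor.
\end{lemma}
\begin{proof}
Suppose that $H$ and $H'$ are tame, with largest primes $q<p$ respectively. Then $p$ is odd and does not divide $|H|$. Let $B$, $D$ and $\beta$ be given by Lemma \ref{crit} for $H'$ and $p$. If $p=3$, then $H'$ is a $3$-group. So in all cases $D_p\geqslant5$, by parts (2) and (4) of that lemma.

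The symmetric matrix $W=2B+\beta I$ satisfies $W^2=D^2I$. Apply Lemma \ref{two} to $H$, $q$ and $N=W/D$. It shows that $D_p$ divides every entry of $\partial W$. Each row of $\partial W$ is a signed sum of four distinct rows of $W$. So it has squared length $4D^2$, and its entries have absolute value at most $8$. Its even entries are divisible by $2D_p\geqslant10$, and hence vanish. Therefore $\beta=\pm1$, and each row of $\partial W$ has exactly four non-zero entries, namely those which involve a diagonal entry of $W$.

Since $\tau(B)(z_p^{-1})=\beta$ is odd, one of $a(W)$ and $d(W)$ has coefficient zero at $z_p^{-1}$. On the corresponding orbit, the diagonal entries of $\partial W$ are odd and have absolute value at most $5$. Thus $D_p=5$, and all non-zero entries of $\partial W$ are $\pm5$. So $4D^2=100$ and $D=5$, contrary to Lemma \ref{crit}(4).
\end{proof}

\begin{prop}\label{integral}
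An integral primitive bicirculant scheme has rank at most three.
\end{prop}
\begin{proof}
We continue to assume that the rank is at least four. Let $q$ be the common prime in Lemma \ref{same}. For a prime $p$ dividing $n$ and $1\neq g\in C_{p'}$, define a vector of $\Z^{\X\setminus\{I\}}$ by
\[
F_p(g)=R+S-R'-S',\qquad\text{where $e(g)=\{R,S\}$ and $e(gz_p)=\{R',S'\}$}.
\]
Its coordinate at a relation $T$ is the coefficient of $g$ in $\Psi_p\tau(T)$. So $\K_p$ is the annihilator in $\A$ of the vectors $F_p(g)$.

Suppose first that $q=2$. Let $B\in\K_2$ be given by Lemma \ref{crit} for a tame subgroup. A critical subgroup of odd order would be tame, so there is none, and $\E(C_{2'})=\Q I$. By Lemma \ref{local}(1), each $F_2(g)$ is divisible by $2$, so it is zero or has the form $2(R-R')$. Hence $\K_2$ is closed under entrywise multiplication. It then contains $I$, $J$, $B$ and the entrywise square of $B$. These are linearly independent by Lemma \ref{crit}(3), contrary to Lemma \ref{top}.

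So $q$ is odd. By \eqref{exists}, $C_{q'}$ contains a critical subgroup $H'$, which cannot be tame. Thus $H'$ is the Hall $\{2,3\}$-subgroup, $6$ divides $n$, and $q\geqslant5$. Again by \eqref{exists}, there is a critical subgroup $H\leqslant C_{3'}$. It is tame, and we let $B$ be given by Lemma \ref{crit} for $H$ and $q$. Every critical subgroup of $C_{3'}$ has order divisible by $q$. So Lemma \ref{local} applies to $C_{3'}$ and $q$, and gives
\[
\E_3=\Q I+\Q B .
\]

For a relation $R$, let $y_R\in\Z_{(3)}$ be the coefficient of $B$ in $R^{[3]}$. By \eqref{frob}, the coordinate of $F_3(g)$ at $R$ is congruent to $y_R\,\tau(B)(g)$ modulo $3$. These coordinates lie in $[-2,2]$. So the non-zero vectors $F_3(g)$ are congruent modulo $3$ up to sign, and they have a common support. If this support has size two or four, then they are proportional. If it has size three, then they span a space of dimension at most two, as their coordinates sum to zero. Since $\dim\K_3\leqslant3$ by Lemma \ref{top}, one of the following holds:
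\begin{enumerate}[{\rm (i)}]
\item $\X$ has rank five, and some relation $R\neq I$ lies in $\K_3$;
\item $\X$ has rank four.
\end{enumerate}

In case (i), $R$ is strongly regular by Lemma \ref{top}. As $n$ is even, Theorem \ref{LM} shows that $n=2m^2$, and that $R$ or its complement is a graph $R_*$ with eigenvalues $2m^2+\varepsilon m$ and $\pm m$. Here $3$ divides $m$. Apply Lemma \ref{two} with $p=3$ and $N=R_*/3$. The entries of $\partial R_*$ are divisible by $3$ and lie in $[-2,2]$, so $\partial R_*=0$. This is impossible, because $R_*$ is invertible.

In case (ii), Lemma \ref{crit}(3) allows us to label the non-identity relations $R_1,R_2,R_3$ so that $B=R_1-R_2$. Let $B'$ be a signed element of $\E(H')$. Then $B'\neq\pm B$, since $\E(H\cap H')=\Q I$. For a generator $g$ of $C$ we have $\tau(B)(g)=\tau(B')(g)=0$. So $e(g)$ is $\{R_1,R_2\}$ or a loop at $R_3$. As $B'$ has entries of both signs, a loop would force $B'=\pm B$. Hence $e(g)=\{R_1,R_2\}$, and $B'=\pm B\pm R_3$.

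Thus $B'$ has no zero off the diagonal, so $\E(H')=\Q I+\Q B'$ and $\tau(B')$ has even coefficients. By Lemma \ref{local}(1), the coefficients of $\Psi_3\tau(B')$ at elements $g\neq1$ are divisible by $6$. They lie in $[-4,4]$, so $\E(H')\subseteq\K_3$. Now Lemma \ref{crit}(3) applies to $H'$ and the prime $3$, and gives the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\X$ be a primitive bicirculant scheme of rank at least three. Its integral fusion $\X^\circ$ has rank at most three by Proposition \ref{integral}, so $\X=\X^\circ$ by Theorem \ref{reduction}. Thus $\X$ is symmetric of rank three, and its parameters are given by Theorem \ref{LM}.
\end{proof}

\section{Permutation groups and distance-regular bicirculants}

It remains to derive the two corollaries.

\subsection{Permutation groups and Schur rings}

\begin{proof}[Proof of Corollary \ref{cor-groups}]
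(1) The orbitals of a primitive group form a primitive scheme of the same rank. In cases (a) and (b) of Theorem \ref{main} we have $2n-1=(2m+1)^2$ and $2n=(2m)^2$ respectively.

(2) Let $C$ be a cyclic subgroup of index two in $G$. A primitive Schur ring over $G$ gives a primitive scheme which is bicirculant over $C$. By Theorem \ref{main}, it suffices to exclude case (a). In that case $\Delta$ has no loops, by Lemma \ref{rank3}. Let $y\in G\setminus C$, and let $z\in C$ have prime order. Since $y^2\in C$, conjugation by $y$ maps $z$ to $z^{\pm1}$. As $y$ interchanges the two $C$-orbits and the relations are symmetric, $e(z)$ is a loop, a contradiction.
\end{proof}

\subsection{Distance-regular bicirculants}

The distance relations of a distance-regular graph form a scheme whose rank is one more than the diameter, and the graph is called \emph{primitive} if this scheme is. We use the following facts from \cite[\S4.2]{BCN}. An imprimitive distance-regular graph of valency at least three is bipartite or antipodal. Its halved graphs, respectively its folded graph, are distance-regular of half the diameter, rounded down. A primitive graph is reached after halving at most once and folding at most once, and one step suffices if the diameter is odd. The graph reached is complete or has valency at least three.

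By \cite{MP03}, a distance-regular circulant is a cycle, a complete graph, a complete multipartite graph, a complete bipartite graph minus a perfect matching, or a Paley graph of prime order.

\begin{proof}[Proof of Corollary \ref{cor-drg}]
Part (1) is immediate from Theorem \ref{main}.

For (2), let $\Gamma$ be a bicirculant over $C$. If $\Gamma$ is bipartite, then either its halves are the $C$-orbits, or the subgroup of index two in $C$ has two regular orbits on each half. If $\Gamma$ is antipodal, then $C$ has one orbit or two orbits of equal length on the antipodal classes, compare \cite[Lemma 3.1]{DGJ}. In the latter case the two kernels coincide, as $C$ is cyclic. So halving or folding a bicirculant gives a circulant or a bicirculant. Likewise, halving or folding a circulant gives a circulant.

By (1) and \cite{MP03}, the primitive graph reached from $\Gamma$ is therefore one of those listed, and it has diameter at most two. Hence the diameter of $\Gamma$ is at most $5$ if it is odd, and at most $10$ if it is even.
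\end{proof}

\end{document}
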